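\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[left=1.3in,right=1.3in,top=1.25in,bottom=1.25in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\title{Low-Energy Circuits and the Geometry of Topological Charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
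\maketitle

\begin{abstract}
We ask how close a shallow quantum circuit can come to the ground energy of a topologically ordered Hamiltonian. We determine the answer, up to a constant factor, for translation-invariant stabilizer codes in any dimension whose checks, or whose $X$-checks, are independent. This covers all two-dimensional codes, the X-cube model and Haah's cubic code. The least energy density at depth $r$ is of order $r^{-c}$ or $r^{-c}/\log r$, where $c$ is the codimension of the variety of topological charges, and the shape of this variety decides between the two. For the cubic code the answer is $1/(r^2\log r)$. Clifford circuits never gain the logarithm, and so they can be far from optimal even though the Hamiltonian is a stabilizer Hamiltonian.
\end{abstract}

\section{Introduction}

Some quantum states are easy to specify and slow to prepare. The ground states of the toric code are defined by constraints on four neighboring qubits, yet a circuit of local gates that produces one of them needs depth proportional to the width of the system. Similar obstructions arise in three dimensions, both for the toric code and for fracton models such as the X-cube model and Haah's cubic code. A machine that can only run for a limited time must settle for a state that violates some of the constraints.

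We consider circuits of depth $r$ on a lattice much wider than $r$, and judge their output by its energy density: the expected number of violated constraints per site. How small can this be, and which feature of the Hamiltonian decides? \citet{TK22} posed this problem for topologically ordered commuting Hamiltonians in the plane, and showed that for the toric code the energy density is at least $r^{-2-o(1)}$.

We solve the problem for translation-invariant stabilizer codes in any dimension, under an independence condition on the constraints. The answer depends on the \emph{charges} of the code, that is, on the point-like excitations that no local operator can remove. These form a module over a ring of Laurent polynomials, whose support is an algebraic variety of some codimension $c\ge2$. We show that energy density $O(r^{-c})$ is attained by a Clifford circuit (Theorem~\ref{thm:sweep}). No Clifford circuit does better, and no circuit of any kind does better by more than a factor of order $\log r$ (Theorem~\ref{thm:lower}).

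This logarithmic factor is real. Call a code \emph{flat} if its variety has a top-dimensional component that is a translate of a subtorus. This happens for the toric code and for the X-cube model, and on flat codes the optimal energy density is $\Theta(r^{-c})$. On every other code in our class the logarithm can be gained (Theorem~\ref{thm:compress}), and the optimum is $\Theta(r^{-c}/\log r)$. Thus the cubic code, whose charges cannot move at all, is slightly \emph{easier} to approximate than the X-cube model, but only with non-Clifford gates. We also find the optimal energy density of every toric code with extended excitations, including the four-dimensional one, which falls outside our class (Theorem~\ref{thm:toric}).

The circuits we construct are simple. They divide the lattice into blocks of side about $r$, measure the constraints, and sweep the violations in each block into a thin tube. On codes that are not flat they then replace the violations in each tube by a sparser pattern of the same charge.

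The lower bound rests on an entropy inequality, which we obtain by \emph{unfolding} the circuit. Take two families of stabilizers whose supports cross in two distant places. They commute, but only because the signs collected at the two crossings cancel. A shallow circuit can be run on a modified lattice in which one crossing is pulled apart. There each family has the same statistics as before, while the two families anticommute, and so an uncertainty relation applies. It follows that the pattern of violations in a cube of side $O(r)$ carries about $r^{d-c}$ bits of entropy, where $d$ is the dimension of the lattice.

This accounts for both rates. In a Clifford circuit a violation can occur only in a place fixed in advance, and it carries at most one bit. In a general circuit its location can be random, and it can carry about $\log r$ bits.

\paragraph{Related literature.}

Depth lower bounds for exact ground states go back to \citet{BHV06}. Bounds that use braiding rather than degeneracy are due to Bravyi \citep[see][]{AT18} and to \citet{Haah16}, whose twist product compares two operators that cross in two places. \citet{TK22} made the twist product robust to a small energy density.

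The closest lower bound to ours is that of \citet{LLY24}. They show that a toric code ground state on $n$ qubits has overlap $2^{-\Omega(n/r^2)}$ with every state of depth $r$, and prove related bounds for other planar models. Their proof finds a constant discrepancy in each patch of side $O(r)$. The energy bound $r^{-2}$ for the planar toric code can be extracted from it, and we make no claim to that exponent. In dimension $d$, a constant amount of energy in each cube gives only $r^{-d}$. For the cubic code we need to find about $r/\log r$ violations in each cube.

On the constructive side, \citet{Hastings13a} showed that a commuting Hamiltonian has a trivial ground state when its interactions are one-dimensional at large scales; see also \citet{FH14}. On $\Z^d$ this gives energy density $O(r^{-2})$ with light cones of radius $r$, by discarding the terms near a skeleton of codimension two. Theorem~\ref{thm:sweep} refines this idea, with control of the depth. Theorem~\ref{thm:compress} shows that discarding terms is not always the best one can do.

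For Hamiltonians that are not geometrically local, the analogous question leads to the NLTS theorem of \citet{ABN23}. Uncertainty relations were used in that setting by \citet{EH17}, and entropy estimates by \citet{AN22}. Running a circuit on a modified lattice is an idea we take from the torus trick of \citet{Hastings13b}, and duplicating inputs is also the basis of the inflation technique of \citet{WSF19}.

We use the polynomial description of stabilizer codes due to \citet{Haah13}, including his construction of fractal operators by repeated squaring. Charge modules are studied further by \citet{RY22} and \citet{SWYBH26}. Our sparse patterns resemble the double-base representations of integers of \citet{DJM98}. They are found by a triangular covering argument like the one \citet{Kirichenko05} gives for polynomial forms of Boolean functions, with a covering set of \citet{Ruzsa72}.

\section{Model}

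Fix $d\ge2$, and place $q$ qubits at each site of $\Z^d$. Distances are measured in the $\ell^\infty$ norm. A \emph{code} is given by $t$ Hermitian Pauli operators of finite support. Their translates are the \emph{checks}, and a translate by $v$ is said to be located at $v$. We require that the checks commute and that no product of checks equals $-1$. A check is \emph{violated} if measuring it gives $-1$. The Hamiltonian counts the violated checks, and so its ground energy is zero.

We assume throughout that the code is \emph{topological}: every finitely supported Pauli operator that commutes with all checks is, up to a phase, a product of checks. A code is \emph{CSS} if each check is a product of $X$'s or a product of $Z$'s. A family of checks is \emph{independent} if no nonempty finite subfamily multiplies to the identity.

\begin{definition}\label{def:free}
A code is \emph{free} if its checks are independent, or if it is CSS and its $X$-checks are independent.
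\end{definition}

A \emph{circuit} $U$ consists of finitely many layers, each made of unitary gates on disjoint finite sets of qubits. It may use finitely many ancilla qubits at each site, and every qubit starts in the state $|0\rangle$. We use two measures of its size. The circuit has \emph{depth} $r$ if it has at most $r$ layers, and each gate acts on two qubits at the same site or at adjacent sites. It has \emph{range} $r$ if, for every operator $O$ on a site $u$, the operator $U^*OU$ acts only on the ball $B_r(u)$ of radius $r$ around $u$. Depth $r$ implies range $r$.

Our constructions have bounded depth and use a bounded number of ancillas per site. Our lower bounds assume only bounded range, and allow any number of ancillas. Neither requires translation invariance of the circuit.

Write $p_j$ for the probability that check $j$ is violated in the output of $U$. The \emph{energy density} of $U$ is
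\[
\eps(U)=\limsup_{L\to\infty}\frac{1}{(2L+1)^d}\sum_{j\text{ located in }[-L,L]^d}p_j .
\]
The letter $C$ denotes positive constants that depend only on the code and may change from line to line. The same goes for constants hidden in asymptotic notation.

\subsection{Charges}

To see what the answer should depend on, consider the planar toric code \citep{Kitaev03}. The all-zero state satisfies the plaquette checks. If we measure the vertex checks, half of them are violated. A violation can be moved by a string operator, and two violations that meet annihilate. We can therefore move all the violations in an $r\times r$ block to one corner, where at most one remains. The energy density is $O(r^{-2})$.

In a fracton model the violations in a block cannot all be brought to one point. The number of conserved bits grows with the block, and the energy density grows with it. To count these bits we recall the formalism of \citet{Haah13}.

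Let $R=\F_2[x_1^{\pm1},\dots,x_d^{\pm1}]$, where the monomial $x^v$ acts as translation by $v$. Finitely supported Pauli operators, modulo phases and written additively, form the module $P=R^{2q}$. We set $\omega(A,B)=1$ if $A$ and $B$ anticommute, and $\omega(A,B)=0$ otherwise. Finite sets of checks form the module $R^t$, in which $x^ve_i$ is the $i$th check located at $v$. There are two $R$-linear maps
\[
R^t\xrightarrow{\ \gamma\ }P\xrightarrow{\ \sigma\ }R^t .
\]
The first takes a set of checks to their product. The second takes a Pauli operator to its \emph{syndrome}, the set of checks with which it anticommutes. The matrix of $\sigma$ is obtained from that of $\gamma$ by transposing, inverting the variables, and exchanging the $X$ and $Z$ columns. That the code is topological means that $\ker\sigma=\im\gamma$.

Let $M=R^t/\im\sigma$. The \emph{charge module} $E$ is the torsion submodule of $M$. When $E\neq0$ we write
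\[
\delta=\dim R/\Ann E\qquad\text{and}\qquad c=d-\delta
\]
for the dimension and the codimension of its support. The charges that fit in a cube of side $r$ then span a space of dimension about $r^\delta$.

A prime ideal $\fp$ with $\dim R/\fp=\delta$ is \emph{flat} if the monomials generate a group of rank $\delta$ in $(R/\fp)^\times$. This is the least possible rank. Equivalently, translations by some sublattice of rank $c$ act trivially on $R/\fp$. A charge annihilated by a flat prime can thus be moved in $c$ independent directions. Every prime of dimension zero is flat.

\begin{definition}
A code with $E\ne0$ is \emph{flat} if some prime $\fp\supseteq\Ann E$ of dimension $\delta$ is flat.
\end{definition}

The following codes are all topological and free. In the three-dimensional examples we name the variables $x,y,z$.
\begin{itemize}
\item In the toric code with qubits on the edges of $\Z^d$, the module $E$ is finite and nonzero. The code is flat, with $c=d$.
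\item In the X-cube model \citep{VHF16} we take the cube checks to be the $X$-checks. They contribute to $E$ the quotient of $R$ by $(1+x)(1+y)$, $(1+y)(1+z)$ and $(1+z)(1+x)$. The prime $(1+x,1+y)$ shows that the code is flat, with $c=2$.
\item In the cubic code \citep{Haah11}, $E$ is the sum of
\[
R/(1+x+y+z,\ 1+xy+yz+zx)
\]
and of its image under inversion of the variables. These two polynomials vanish on the two lines $(x,y,z)=(1+s,1+\zeta s,1+\zeta^2s)$, where $\zeta$ is a primitive cube root of unity. So $c=2$. On each line $x$, $y$ and $z$ are multiplicatively independent, and so the code is not flat.
\end{itemize}

We will need three standard facts, which we prove in Appendix~\ref{app:algebra}. The \emph{height} of an element of $R^n$ is the largest $\|v\|_\infty$ over the monomials $x^v$ that appear in it. Its \emph{weight} is the number of these monomials.

\begin{lemma}[\citealp{Haah13}]\label{lem:codim}
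If $E\ne0$ then $c\ge2$.
\end{lemma}

\begin{lemma}[Noether normalization]\label{lem:noether}
Let $I\subsetneq R$ be an ideal with $\dim R/I=d-c$. After a change of basis of $\Z^d$, the ring $R_0=\F_2[x_{c+1}^{\pm1},\dots,x_d^{\pm1}]$ embeds in $R/I$, and $R/I$ is a finitely generated $R_0$-module. In such a basis:
\begin{enumerate}
\item for each $i\le c$, the ideal $I$ contains a polynomial $1+\sum_{n=1}^k f_{i,n}x_i^n$ with all $f_{i,n}\in R_0$;
\item given generators of $R/I$ over $R_0$, every polynomial of height at most $\ell$, where $\ell\ge1$, is congruent to a combination of them with coefficients of height $O(\ell)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:member}
Fix generators of a submodule $W\subseteq R^n$. Every element of $W$ of height at most $\ell$, where $\ell\ge1$, is a combination of them with coefficients of height $O(\ell)$.
\end{lemma}

In these lemmas the constants depend on $I$ and $W$. We write $z^a$, with $a\in\Z^{d-c}$, for the monomials of $R_0$. A change of basis alters depth and range by at most a constant factor. Our energy estimates come from periodic constructions or from averaging over translations, and so they are unaffected by it.

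\section{Low-energy states from Clifford circuits}\label{sec:sweep}

Our first result extends the toric code construction to every free code.

\begin{theorem}\label{thm:sweep}
Suppose the code is free. If $E=0$, a Clifford circuit of constant depth prepares a ground state. Otherwise, for every $r\ge1$ there is a Clifford circuit $U$ of depth $r$ with $\eps(U)=O(r^{-c})$. These circuits use a bounded number of ancillas per site.
\end{theorem}

Call a check \emph{active} if it belongs to the independent family in Definition~\ref{def:free}. If all checks are active, we \emph{allow} every Pauli operator as a correction. Otherwise we allow only products of $Z$'s. The all-zero state satisfies the inactive checks, and allowed operators do not disturb them.

Let $E_0$ be the module of finite sets of active checks, modulo the syndromes of allowed operators. It is a direct summand of $M$. By independence the active columns of $\gamma$ are linearly independent, and hence so are the active rows of $\sigma$. Thus $E_0$ is a torsion module, and $E_0\subseteq E$.

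Our circuits begin by copying the value of each active check into an ancilla, which we call its \emph{record}. This takes constant depth. They then apply reversible classical gates to the ancillas, and Pauli operators controlled by the ancillas to the code qubits. The final values of the checks are distributed as if the records had been measured, and so we describe the process classically.

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
If $E=0$ then every single active check is the syndrome of an allowed operator. We apply a translate of the appropriate one wherever a record shows a violation.

Suppose $E\ne0$, and apply Lemma~\ref{lem:noether} to $\Ann E$. For each $i\le c$ it gives a polynomial $f_i=1+\sum_{n=1}^kf_{i,n}x_i^n$ that annihilates $E_0$. So for each active type $j$ there is an allowed operator $F_{ij}$ with syndrome $f_ie_j$.

Fix an integer $m>k$. For $i=1,\dots,c$ in turn, and for $s=0,1,\dots,m-k-1$ in turn, we treat every check $x^ve_j$ that is active, has not been treated before, and has $v_i\equiv s\pmod m$. If its record shows a violation, we apply $x^vF_{ij}$ and flip the records of the other checks in $x^vf_ie_j$.

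The treated check is now satisfied. The other affected checks have $i$th coordinate between $v_i+1$ and $v_i+k$, and agree with $v$ in the remaining coordinates among the first $c$. Hence none of them has been treated. It follows by induction that treated checks stay satisfied, and that untreated checks have correct records.

At the end, violations remain only in the \emph{tubes}
\begin{equation}\label{eq:tubes}
\{v:\ v_i \bmod m\ \ge\ m-k\ \text{ for all } i\le c\}.
\end{equation}
These have density $(k/m)^c$. Each pair $(i,s)$ is handled by Clifford gates of bounded range, and so in constant depth. The total depth is $O(m)$. Taking $m$ to be a small multiple of $r$ proves the theorem for large $r$, and for bounded $r$ there is nothing to prove.
\end{proof}

\section{Lower bounds on the energy density}

We now show that the exponent in Theorem~\ref{thm:sweep} cannot be improved. This part of the argument does not require the code to be free.

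\begin{theorem}\label{thm:lower}
Suppose $E\ne0$. Every circuit $U$ of range $r\ge2$ satisfies
\[
\eps(U)\ge\frac{1}{C\,r^{c}\log r}.
\]
If the code is flat, or if $U$ is a Clifford circuit, then $\eps(U)\ge 1/(Cr^c)$.
\end{theorem}

The proof has two steps. We first show that $k$ pairs of stabilizers that braid with each other force $k$ bits of entropy on the output of a shallow circuit. We then use the charge module to place about $r^\delta$ such pairs in a cube of side $O(r)$.

\subsection{Unfolding a circuit}

For a set of sites $N$, let $\omega_N(A,B)$ be the value of $\omega$ on the restrictions of $A$ and $B$ to $N$. For commuting Hermitian Pauli operators $A_1,\dots,A_k$, let $H(A_1,\dots,A_k)$ be the Shannon entropy, in bits, of the outcome of measuring them in the output of the circuit.

\begin{definition}
Two finite sets of sites $\alpha$ and $\beta$ \emph{cross twice at scale $r$} if there are sets $N$ and $S$, more than $2r$ apart, such that every site within distance $r$ of both $\alpha$ and $\beta$ lies in $N\cup S$.
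\end{definition}

\begin{proposition}\label{prop:unfold}
Suppose that $\alpha$ and $\beta$ cross twice at scale $r$, at $N$ and $S$. Let $A_1,\dots,A_k$ be commuting Pauli operators supported on $\alpha$, and let $B_1,\dots,B_k$ be commuting Pauli operators supported on $\beta$. Suppose that $\omega_N(A_i,B_j)$ is $1$ if $i=j$ and $0$ otherwise. Then for every circuit of range $r$,
\[
H(A_1,\dots,A_k)+H(B_1,\dots,B_k)\ge k .
\]
\end{proposition}

\begin{proof}
Only the finitely many sites within distance $r$ of $\alpha\cup\beta$ matter. Add a second copy of each such site that lies in $S$, with all its qubits in the state $|0\rangle$. Let $V$ be the unitary that swaps these sites with their copies. For operators $O$ on $\alpha$ and $O'$ on $\beta$, define
\[
\pi(O)=U^*OU,\qquad \pi'(O')=VU^*O'UV .
\]
Both maps are $*$-homomorphisms, and $V$ fixes the all-zero state. So in that state the $\pi(A_i)$ have the joint distribution that the $A_i$ have in the output of $U$. The same holds for the $\pi'(B_j)$.

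Let $O$ and $O'$ be Pauli operators on single sites $u\in\alpha$ and $u'\in\beta$. The set $B_r(u)\cap B_r(u')$ lies in $N\cup S$.
\begin{itemize}
\item If it meets $N$, then $B_r(u')$ misses $S$, and so $\pi'(O')=U^*O'U$. Hence $\pi(O)$ and $\pi'(O')$ have the same commutation relation as $O$ and $O'$.
\item Otherwise it is contained in $S$. Then $\pi(O)$ and $\pi'(O')$ act on disjoint sets of qubits, and they commute.
\end{itemize}
So $\pi(O)$ and $\pi'(O')$ anticommute exactly when $u=u'\in N$ and $O$ anticommutes with $O'$. Multiplying over sites, $\pi(A_i)$ and $\pi'(B_j)$ anticommute exactly when $\omega_N(A_i,B_j)=1$.

These $2k$ operators therefore satisfy the relations of the $X$ and $Z$ operators of $k$ qubits. In any state of $k$ qubits, the entropies of measuring in the $X$ basis and in the $Z$ basis add up to at least $k$ \citep{MU88}.
\end{proof}

\subsection{Braiding operators}

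We next construct operators to which Proposition~\ref{prop:unfold} applies. One family detects the charge inside a box. The other carries a charge out of the box through one face, and brings it back through another (see Figure~\ref{fig:braid}).

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.8,font=\small]
\draw[thick,blue] (-2.2,-1.8) rectangle (1.2,1.2);
\draw[line width=2pt,red] (0,0) -- (2.4,0);
\draw[line width=2pt,red] (0,0) -- (0,2.4);
\draw[line width=2pt,red!40] (2.4,0) -- (2.4,2.4) -- (0,2.4);
\draw[line width=2pt,red!40] (2.4,0) -- (3.6,0);
\draw[line width=2pt,red!40] (0,2.4) -- (0,3.4);
\draw[line width=2pt,red!40] (2.4,3.4) -- (2.4,2.4) -- (3.6,2.4);
\draw[dashed] (1.2,0) circle (0.35);
\draw[dashed] (0,1.2) circle (0.35);
\fill (0,0) circle (2.5pt);
\node[below left] at (0,0) {$e$};
\node at (1.7,-0.55) {$N$};
\node at (-0.55,1.7) {$S$};
\node[above] at (1.95,0) {$F_m$};
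\node[right] at (0,1.9) {$G_m$};
\node[blue] at (-1.7,-1.35) {$\Omega$};
\end{tikzpicture}
\caption{The braiding operators, projected to the first two coordinates. The $A$'s are supported near the boundary of $\Omega$, and the $B$'s on the red lines.}
\label{fig:braid}
\end{figure}

\begin{proposition}\label{prop:braid}
Suppose $E\neq0$. Let $m\ge Cr$ be a power of two, where $C$ is large enough.
\begin{enumerate}
\item There are $k=m^\delta$ pairs $(A_i,B_i)$ satisfying the hypotheses of Proposition~\ref{prop:unfold}, all of them products of checks located in one cube of side $O(m)$.
\item If the code is flat, there is one such pair in which each operator is a product of $O(m^c)$ checks.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a prime $\fp\supseteq\Ann E$ of dimension $\delta$. It is minimal over $\Ann E$, and so it is the annihilator of some element of $E$. Let $e\in R^t$ represent this element. Apply Lemma~\ref{lem:noether} to $\fp$. Since $c\ge2$, the prime $\fp$ contains polynomials
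\[
f=1+\sum_{n\ge1}f_nx_1^n,\qquad g=1+\sum_{n\ge1}g_nx_2^n,\qquad f_n,g_n\in R_0 .
\]
Choose $F,G\in P$ with $\sigma F=fe$ and $\sigma G=ge$. Then $gF+fG$ has no syndrome, and so it equals $\gamma(b)$ for some $b\in R^t$. Set
\[
F_m=f^{m-1}F,\qquad G_m=g^{m-1}G,\qquad B=g^mF_m+f^mG_m=\gamma\big((fg)^{m-1}b\big).
\]
Let $C_0$ be a constant that bounds the heights of $e$, $F$ and $G$ and the radii of the checks.

Since $m$ is a power of two, $f^m=1+\sum_nf_n^mx_1^{nm}$, and likewise for $g$. Hence $B=F_m+G_m+B'$, where
\begin{itemize}
\item $F_m$ is supported in $\{|v_2|\le C_0\}$,
\item $G_m$ is supported in $\{|v_1|\le C_0\}$, and
\item $B'$ is supported in $\{v_1\ge m-C_0\}\cup\{v_2\ge m-C_0\}$.
\end{itemize}
For $a\in\{0,\dots,m-1\}^\delta$ let $B_a=z^aB$. Translation by $z^a$ preserves the three sets above. Let $\beta$ be the union of the supports of all $z^aF_m$, $z^aG_m$ and $z^aB'$. It lies in $[-Km,Km]^d$ for a constant $K$.

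To define the other family, let
\[
\Omega=\{v\in[-(K+1)m,(K+1)m]^d:\ v_1\le m/2,\ v_2\le m/2\}.
\]
A linear functional $\lambda\colon M\to\F_2$ assigns a bit to each check. Let $A_\lambda$ be the product of the checks that are located in $\Omega$ and are assigned $1$. For every $w\in P$,
\begin{equation}\label{eq:detect}
\omega(A_\lambda,w)=\lambda\big(1_\Omega\,\sigma w\big),
\end{equation}
where $1_\Omega$ keeps only the checks located in $\Omega$. Suppose $w$ acts on a single site far from the boundary of $\Omega$. Then $1_\Omega\sigma w$ is either $0$ or $\sigma w$, and $\lambda$ vanishes on both. So $A_\lambda$ is supported on the set $\alpha$ of sites within distance $C_0+1$ of the boundary of $\Omega$.

Let $r'=r+C_0+2$, and define
\[
N=\{|v_1-m/2|\le r',\ |v_2|\le r'\},\qquad S=\{|v_1|\le r',\ |v_2-m/2|\le r'\}.
\]
Suppose $m\ge 20r'$. The operators $z^aB'$ are more than $2r$ away from $\alpha$. The set $\beta$ is more than $2r+C_0+1$ away from every face of $\Omega$ other than $v_1=m/2$ and $v_2=m/2$. So a site within distance $r$ of $\alpha$ and of $z^aF_m$ lies in $N$, and a site within distance $r$ of $\alpha$ and of $z^aG_m$ lies in $S$. Thus $\alpha$ and $\beta$ cross twice at scale $r$.

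On $N$ the operator $B_a$ agrees with $z^aF_m$, and the support of $z^aF_m$ meets $\alpha$ only in $N$. By \eqref{eq:detect},
\begin{equation}\label{eq:pairing}
\omega_N(A_\lambda,B_a)=\omega(A_\lambda,z^aF_m)=\lambda\big(1_\Omega\, z^af^me\big)=\lambda(z^ae).
\end{equation}
The last equality holds because the other terms of $z^af^me$ have $v_1\ge m-C_0$.

Since $R_0\cap\fp=0$, the elements $z^ae$ are linearly independent in $M$. So we can choose functionals $\lambda_a$ with $\lambda_a(z^{a'}e)=1$ exactly when $a=a'$. The pairs $(A_{\lambda_a},B_a)$ prove the first claim.

For the second claim, take $\fp$ to be flat. The translations that act trivially on $R/\fp$ form a lattice of rank $c$. Hence we can choose the basis of $\Z^d$ so that, for some $n_0\geq1$, we have $x_i^{n_0}-1\in\fp$ for all $i\le c$. Then $R/\fp$ is finitely generated over $R_0$, and $R_0\cap\fp=0$ by dimension. We run the construction above with $f=1+x_1^{n_0}$ and $g=1+x_2^{n_0}$. Now $(fg)^{m-1}$ involves only two variables, and so $B$ is a product of $O(m^2)$ checks. It remains to find a functional with $\lambda(e)=1$ and a thin support.

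Let $I_s$ be the ideal generated by $x_i^{n_02^s}-1$ for $i\le c$. It is contained in $\fp^{2^s}$. The element $e$ is nonzero in the localization $M_\fp$. By Krull's intersection theorem there is an $s$ for which it remains nonzero in $(M/I_sM)_\fp$. In particular, no nonzero element of $R_0$ annihilates $e$ in $M/I_sM$. This module is finitely generated over $R_0$, and so there is an $R_0$-linear map $\phi\colon M/I_sM\to R_0$ with $\phi(e)\ne0$.

Fix a monomial that appears in $\phi(e)$, and let $\lambda(u)$ be its coefficient in $\phi(u)$. Then $\lambda(e)=1$. The value $\phi(x^ve_j)$ is periodic in the first $c$ coordinates of $v$, and is translated when the last $\delta$ coordinates change. So $\lambda(x^ve_j)=0$ unless these last coordinates lie in a fixed finite set. Hence $A_\lambda$ is a product of $O(m^c)$ checks, and $\omega_N(A_\lambda,B)=1$ by \eqref{eq:pairing}.
\end{proof}

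\subsection{Proof of Theorem~\ref{thm:lower}}

Write $h(p)$ for the entropy of a coin with bias $p$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose a power of two $m=\Theta(r)$ to which Proposition~\ref{prop:braid} applies, and let $D$ be the cube in its first claim. The values of the $A_i$ and of the $B_i$ are determined by the values of the checks in $D$. So Proposition~\ref{prop:unfold} and subadditivity of entropy give
\[
2\sum_{j\text{ located in }D}h(p_j)\ge m^\delta .
\]
The same holds for every translate of $D$. The cube has $O(m^d)$ checks, and so averaging over translates shows that the mean of $h(p_j)$ over any large enough box is at least $1/(Cm^c)$.

Let $\bar p$ be the mean of $p_j$ over the same box. By concavity $h(\bar p)\ge1/(Cm^c)$, and hence $\bar p\ge1/(Cm^c\log m)$. This is the first claim. If $U$ is a Clifford circuit then every $p_j$ is $0$, $1/2$ or $1$. So $h(p_j)\le2p_j$, and $\bar p\ge1/(Cm^c)$.

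Finally, suppose the code is flat, and take the pair $(A,B)$ from the second claim of Proposition~\ref{prop:braid}. One of the two operators has entropy at least $1/2>h(1/10)$. It therefore takes each of its two values with probability at least $1/10$. Its value is fixed when all of its $O(m^c)$ checks are satisfied, and so the $p_j$ of these checks sum to at least $1/10$. Averaging over translates gives $\eps(U)\ge1/(Cm^c)$.
\end{proof}

\section{More on low-energy states}

Theorems~\ref{thm:sweep} and~\ref{thm:lower} agree on flat free codes, and leave a logarithmic gap on the other free codes. In this section we close the gap. We then observe that in the plane no independence assumption is needed.

\subsection{Beyond Clifford circuits}

The circuit of Theorem~\ref{thm:sweep} may leave a constant fraction of the checks in each tube violated. Since charge is conserved, we cannot remove these violations. We can, however, represent the same charge by fewer of them, if we are free to choose where they go.

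\begin{theorem}\label{thm:compress}
Suppose the code is free and not flat, with $E\ne0$. For every $r\ge2$ there is a circuit $U$ of depth $r$, with a bounded number of ancillas per site, such that $\eps(U)=O(r^{-c}/\log r)$.
\end{theorem}

The main ingredient is a statement about polynomials.

\begin{proposition}\label{prop:sparse}
Let $\delta\ge1$, and let $W\subseteq R^n$ be a submodule. Suppose that every prime containing $\Ann(R^n/W)$ either has dimension less than $\delta$, or has dimension $\delta$ and is not flat. Then for $\ell\ge2$, every $s\in R^n$ of height at most $\ell$ is congruent modulo $W$ to some $s'$ of height $O(\ell)$ and weight $O(\ell^\delta/\log\ell)$. Moreover, $s'$ can be computed from $s$ by a Boolean circuit of size polynomial in $\ell$.
\end{proposition}

The idea is already visible for $\F_2[y^{\pm1},z^{\pm1}]/(1+y+z)$. Here we must write a polynomial of degree $\ell$ in $z$ as a sum of $O(\ell/\log\ell)$ terms $z^a(1+z)^b$. Switching on the $j$th binary digit of $b$ changes such a term by $z^a(1+z)^bz^{2^j}$. This flips the coefficient of $z^{a+2^j}$, and leaves all lower coefficients alone. So a single term controls about $\log\ell$ coefficients. We can fix the coefficients from lowest to highest, using only those $a$ that lie in a sparse set whose sums with the powers of two cover the integers. Appendix~\ref{app:sparse} carries this out in general.

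\begin{proof}[Proof of Theorem~\ref{thm:compress}]
Since the code is not flat, $\delta\ge1$. Run the circuit of Theorem~\ref{thm:sweep} with period $m$. Cut the tubes \eqref{eq:tubes} into \emph{cells}, by dividing their last $\delta$ coordinates into cubes of side $\ell$, where $\ell$ is chosen below. There are $m^{-c}\ell^{-\delta}$ cells per site.

Let $s$ be the set of violated checks in a cell, as shown by the records. Up to translation it has height $O(\ell)$. Since $E_0\subseteq E$, Proposition~\ref{prop:sparse} applies to the module $E_0$. It gives a set $s'$ of $O(\ell^\delta/\log\ell)$ active checks such that $s+s'$ is the syndrome of an allowed operator. By Lemma~\ref{lem:member} this operator can be chosen within distance $O(\ell)$ of the cell, and as a linear function of $s+s'$. We apply it in every cell. The final set of violations is the sum of the sets $s'$, and so
\[
\eps(U)=O\big(m^{-c}/\log\ell\big).
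\]

It remains to bound the depth of this second stage. In each cell the correction is computed by a reversible circuit of size at most $\ell^{C_1}$, for a constant $C_1$. We place its work qubits on a line in the first coordinate direction that starts at the cell. If $\ell^{C_1}\le m/2$, the lines of different cells are disjoint. Each gate, including the controlled Pauli gates that apply the correction, can be routed by swaps in depth $O(\ell^{C_1})$. This uses only the line and the sites within distance $O(\ell)$ of the cell. The cells can be split into a bounded number of classes within which these regions are disjoint. The second stage thus has depth $O(\ell^{2C_1})$.

Take $\ell$ to be a small enough fixed power of $m$, and $m$ a small multiple of $r$. For large $r$ the total depth is then at most $r$, and $\log\ell=\Theta(\log r)$. For bounded $r$ there is nothing to prove.
\end{proof}

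Together, the three theorems determine the optimal energy density of every free code.

\begin{corollary}\label{cor:main}
For a free code with $E\ne0$, the infimum of $\eps(U)$ over circuits of depth $r$ is
\[
\Theta(r^{-c})\ \text{ if the code is flat},\qquad \Theta(r^{-c}/\log r)\ \text{ if it is not}.
\]
Over Clifford circuits it is $\Theta(r^{-c})$ in both cases. The same holds with range in place of depth.
\end{corollary}

In particular, the optimum is $\Theta(r^{-3})$ for the three-dimensional toric code, $\Theta(r^{-2})$ for the X-cube model, and $\Theta(r^{-2}/\log r)$ for the cubic code.

\subsection{Codes in the plane}

In two dimensions every code can be made free, and only two behaviors are possible.

\begin{corollary}
For every topological code on $\Z^2$, either a circuit of constant depth prepares a ground state, or the least depth that achieves energy density $\eps$ is $\Theta(\eps^{-1/2})$ as $\eps\to0$.
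\end{corollary}

\begin{proof}
As \citet{Haah13} observed, the module $\im\gamma$ is free. Indeed, it equals $\ker\sigma$, and so it is a second syzygy over a regular ring of dimension two. It is therefore projective, and finitely generated projective modules over $R$ are free \citep{Swan78}.

Take the translates of a basis as new checks, with the signs they have as products of old checks. Every new check is a product of boundedly many nearby old ones, and vice versa. So the ground states are unchanged, and energy densities change by at most a constant factor. The new code is free. If its charge module is nonzero then $c=2$ and $\delta=0$ by Lemma~\ref{lem:codim}, and so it is flat. The claim follows from Theorem~\ref{thm:sweep} and Corollary~\ref{cor:main}.
\end{proof}

\section{Toric codes with extended excitations}\label{sec:toric}

When a code is not free, point charges need not determine the answer. The four-dimensional toric code \citep{DKLP02} has no point charges, and all its excitations are loops. Still, its energy density decays only polynomially. In this section we find the optimal rate for all toric codes.

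Fix $1\le k\le d-1$, and let $l=d-k$. The $(k,l)$ toric code has a qubit on each $k$-cell of the cubic lattice. Each $(k-1)$-cell has an $X$-check, acting on the $k$-cells that contain it. Each $(k+1)$-cell has a $Z$-check, acting on its boundary. We assign each cell to its lowest corner. Passing to the dual lattice and exchanging $X$ with $Z$ exchanges $k$ with $l$, and so we may assume that $k\le l$.

\begin{theorem}\label{thm:toric}
For the $(k,l)$ toric code with $k\le l$, the infimum of $\eps(U)$ over circuits of depth $r$, or of range $r$, is $\Theta(r^{-(l+1)})$.
\end{theorem}

\begin{proof}
For the upper bound, start from the all-zero state and measure the $X$-checks. The violated ones form a $(k-1)$-chain $s$ over $\F_2$, with $\partial s=0$. Applying $Z$ on a $k$-chain $w$ replaces $s$ by $s+\partial w$.

On the cells of $\Z$, let $\theta$ take a vertex $n$ to the path from $n$ to $m\lceil n/m\rceil$, and take every edge to zero. Then $\pi=1+\partial\theta+\theta\partial$ takes every vertex to a multiple of $m$, and takes edges to sums of edges. Let $\theta_i$ and $\pi_i$ be these maps acting in the $i$th coordinate. They satisfy $\pi_i=1+\partial\theta_i+\theta_i\partial$. So applying $Z$ on $\theta_is$ replaces $s$ by $\pi_is$.

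The coefficients of $\theta_is$ are partial sums of $s$ along segments of length $m$, and are computed in depth $O(m)$. We do this for $i=1,\dots,d$, measuring again each time. The final syndrome $\pi_d\cdots\pi_1s$ is supported on $(k-1)$-cells whose $l+1$ constant coordinates are all multiples of $m$. These have density $O(m^{-(l+1)})$.

For the lower bound, consider the boxes
\begin{align*}
\Omega_1&=[0,2m]^2\times[-m,m]^{k-1}\times\{0\}^{l-1},\\
\Omega_2&=[-m-\tfrac12,m+\tfrac12]^2\times\{\tfrac12\}^{k-1}\times[-m-\tfrac12,m+\tfrac12]^{l-1}.
\end{align*}
The first is a union of $(k+1)$-cells. Let $B$ be the product of their $Z$-checks. The second is a union of cells dual to $(k-1)$-cells. Let $A$ be the product of the corresponding $X$-checks. Then $B$ acts on the qubits along the boundary of $\Omega_1$, and $A$ on those along the boundary of $\Omega_2$.

The affine hulls of the two boxes meet in a plane. In this plane the two boundaries are squares, which cross at $(m+\frac12,0)$ and $(0,m+\frac12)$. Each crossing is the center of one qubit on which both $A$ and $B$ act. A site within distance $r$ of both supports is within distance $O(r)$ of the plane. If $m$ is a large multiple of $r$, it is therefore within distance $O(r)$ of one of the two crossings.

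So Proposition~\ref{prop:unfold} applies to the pair $(A,B)$. Both operators are products of $O(m^{l+1})$ checks, and we conclude as in the flat case of Theorem~\ref{thm:lower}.
\end{proof}

For the four-dimensional code with $k=l=2$, the optimal energy density is thus $\Theta(r^{-3})$.

\section{Conclusion}

We have shown that for free stabilizer codes the tradeoff between depth and energy is determined by the variety of charges. Its codimension gives the exponent. Whether it has a flat component of top dimension decides if non-Clifford gates gain a logarithmic factor.

Two cases remain open. The first is that of stabilizer codes in dimension three and higher that are not free. Theorem~\ref{thm:lower} applies to them when they have point charges, but we have no matching construction in general. Section~\ref{sec:toric} shows that a full answer must also involve the extended excitations, which are described by the higher charge modules of \citet{RY22}.

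The second is that of commuting Hamiltonians that are not stabilizer codes, which the problem of \citet{TK22} also includes. Unfolding a circuit makes sense for any Hamiltonian. What is missing is an uncertainty relation for the unfolded operators that would take the place of the one for Pauli operators in Proposition~\ref{prop:unfold}.

\begin{thebibliography}{99}

\bibitem[Aharonov and Touati(2018)]{AT18}
D.~Aharonov and Y.~Touati. Quantum circuit depth lower bounds for homological codes. arXiv:1810.03912, 2018.

\bibitem[Anshu et~al.(2023)]{ABN23}
A.~Anshu, N.~P. Breuckmann and C.~Nirkhe. NLTS Hamiltonians from good quantum codes. In \emph{STOC}, 2023.

\bibitem[Anshu and Nirkhe(2022)]{AN22}
A.~Anshu and C.~Nirkhe. Circuit lower bounds for low-energy states of quantum code Hamiltonians. In \emph{ITCS}, 2022.

\bibitem[Bravyi et~al.(2006)]{BHV06}
S.~Bravyi, M.~B. Hastings and F.~Verstraete. Lieb--Robinson bounds and the generation of correlations and topological quantum order. \emph{Physical Review Letters}, 97:050401, 2006.

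\bibitem[Dennis et~al.(2002)]{DKLP02}
E.~Dennis, A.~Kitaev, A.~Landahl and J.~Preskill. Topological quantum memory. \emph{Journal of Mathematical Physics}, 43:4452--4505, 2002.

\bibitem[Dimitrov et~al.(1998)]{DJM98}
V.~S. Dimitrov, G.~A. Jullien and W.~C. Miller. An algorithm for modular exponentiation. \emph{Information Processing Letters}, 66:155--159, 1998.

\bibitem[Eldar and Harrow(2017)]{EH17}
L.~Eldar and A.~W. Harrow. Local Hamiltonians whose ground states are hard to approximate. In \emph{FOCS}, 2017.

\bibitem[Freedman and Hastings(2014)]{FH14}
M.~H. Freedman and M.~B. Hastings. Quantum systems on non-$k$-hyperfinite complexes: a generalization of classical statistical mechanics on expander graphs. \emph{Quantum Information and Computation}, 14:144--180, 2014.

\bibitem[Haah(2011)]{Haah11}
J.~Haah. Local stabilizer codes in three dimensions without string logical operators. \emph{Physical Review A}, 83:042330, 2011.

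\bibitem[Haah(2013)]{Haah13}
J.~Haah. Commuting Pauli Hamiltonians as maps between free modules. \emph{Communications in Mathematical Physics}, 324:351--399, 2013.

\bibitem[Haah(2016)]{Haah16}
J.~Haah. An invariant of topologically ordered states under local unitary transformations. \emph{Communications in Mathematical Physics}, 342:771--801, 2016.

\bibitem[Hastings(2013a)]{Hastings13a}
M.~B. Hastings. Trivial low energy states for commuting Hamiltonians, and the quantum PCP conjecture. \emph{Quantum Information and Computation}, 13:393--429, 2013.

\bibitem[Hastings(2013b)]{Hastings13b}
M.~B. Hastings. Classifying quantum phases with the Kirby torus trick. \emph{Physical Review B}, 88:165114, 2013.

\bibitem[Kirichenko(2005)]{Kirichenko05}
K.~D. Kirichenko. An upper bound for the complexity of polynomial normal forms of Boolean functions. \emph{Diskretnaya Matematika}, 17(3):80--88, 2005.

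\bibitem[Kitaev(2003)]{Kitaev03}
A.~Yu. Kitaev. Fault-tolerant quantum computation by anyons. \emph{Annals of Physics}, 303:2--30, 2003.

\bibitem[Kuhlmann(2010)]{Kuhlmann10}
F.-V. Kuhlmann. Elimination of ramification I: the generalized stability theorem. \emph{Transactions of the American Mathematical Society}, 362:5697--5727, 2010.

\bibitem[Li et~al.(2024)]{LLY24}
Z.~Li, D.~Lee and B.~Yoshida. How much entanglement is needed for topological codes and mixed states with anomalous symmetry? arXiv:2405.07970, 2024.

\bibitem[Maassen and Uffink(1988)]{MU88}
H.~Maassen and J.~B.~M. Uffink. Generalized entropic uncertainty relations. \emph{Physical Review Letters}, 60:1103--1106, 1988.

\bibitem[Ruba and Yang(2022)]{RY22}
B.~Ruba and B.~Yang. Homological invariants of Pauli stabilizer codes. arXiv:2204.06023, 2022.

\bibitem[Ruzsa(1972)]{Ruzsa72}
I.~Z. Ruzsa. On a problem of P.~Erd\H{o}s. \emph{Canadian Mathematical Bulletin}, 15:309--310, 1972.

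\bibitem[Shirley et~al.(2026)]{SWYBH26}
W.~Shirley, E.~Wickenden, B.~Yang, A.~Beaudry and M.~Hermele. Algebraic theory of abelian fractons and beyond. arXiv:2610.40596, 2026.

\bibitem[Swan(1978)]{Swan78}
R.~G. Swan. Projective modules over Laurent polynomial rings. \emph{Transactions of the American Mathematical Society}, 237:111--120, 1978.

\bibitem[Tikku and Kim(2022)]{TK22}
A.~Tikku and I.~H. Kim. Circuit depth versus energy in topologically ordered systems. arXiv:2210.06796, 2022.

\bibitem[Vijay et~al.(2016)]{VHF16}
S.~Vijay, J.~Haah and L.~Fu. Fracton topological order, generalized lattice gauge theory, and duality. \emph{Physical Review B}, 94:235157, 2016.

\bibitem[Wolfe et~al.(2019)]{WSF19}
E.~Wolfe, R.~W. Spekkens and T.~Fritz. The inflation technique for causal inference with latent variables. \emph{Journal of Causal Inference}, 7(2), 2019.

\end{thebibliography}

\appendix

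\section{Proofs of the algebraic lemmas}\label{app:algebra}

\begin{proof}[Proof of Lemma~\ref{lem:codim}]
Let $\fp$ be a prime of codimension one, so that $R_\fp$ is a discrete valuation ring. The cokernel of $\gamma$ is isomorphic to $\im\sigma$, and so it is torsion-free. Hence over $R_\fp$ the Smith normal form of $\gamma$ has only zeros and ones, and the same is true of its transpose. Inverting the variables permutes the primes of codimension one, and so this is also true of $\sigma$. Thus $M_\fp$ is free and $E_\fp=0$. Since $E$ is a torsion module, its support has codimension at least two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noether}]
If $I\ne0$, take a nonzero $f\in I$, and choose a basis of $\Z^d$ in which the exponents of $f$ have distinct first coordinates. As a polynomial in $x_1$, its highest and lowest coefficients are monomials, and hence units. So $x_1$ and $x_1^{-1}$ are integral, modulo $I$, over the ring $R'$ of Laurent polynomials in the other variables. Repeat with $I\cap R'$, and continue until the ideal is zero. Finite extensions preserve dimension, and so $d-c$ variables remain.

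For the first claim, take a monic equation for $x_i^{-1}$ over $R_0$ and multiply it by a power of $x_i$. For the second, note that multiplication by each $x_j^{\pm1}$ acts on the generators by a fixed matrix over $R_0$. A monomial of height $\ell$ is a product of at most $d\ell$ such factors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:member}]
Multiplying by $(x_1\cdots x_d)^\ell$ gives an element of $W\cap\F_2[x_1,\dots,x_d]^n$ of total degree at most $2d\ell$. Divide it by a fixed Gr\"obner basis of this module, for a monomial order that refines total degree. The remainder is zero, and the quotients have degree at most $2d\ell$. Each element of the Gr\"obner basis is a fixed combination of the given generators.
\end{proof}

\section{Proof of Proposition~\ref{prop:sparse}}\label{app:sparse}

In this appendix constants depend on $W$. We may assume that $\ell$ is large. Call a polynomial \emph{short} if it has height $O(\ell)$ and weight $O(\ell^\delta/\log\ell)$. We first reduce to the case of a prime ideal. We then choose coordinates in which the triangular argument described after Proposition~\ref{prop:sparse} can be carried out.

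\paragraph{Reduction to a prime.}
There is a chain $W=W_0\subset W_1\subset\dots\subset W_k=R^n$ in which $W_i=W_{i-1}+Ru_i$, the annihilator of $u_i$ modulo $W_{i-1}$ is a prime $\fp_i$, and $\fp_i\supseteq\Ann(R^n/W)$. Let $s\in W_i$ have height $O(\ell)$. By Lemma~\ref{lem:member} we have $s\equiv gu_i$ modulo $W_{i-1}$, for some $g$ of height $O(\ell)$. If $g$ is congruent modulo $\fp_i$ to a short $g'$, then $s-g'u_i$ lies in $W_{i-1}$ and has height $O(\ell)$. By induction, it suffices to treat the case in which $n=1$ and $W=\fp$ is prime.

Suppose $I$ is any ideal with $\dim R/I<\delta$. By Lemma~\ref{lem:noether}, the monomials of height at most $\ell$ span a subspace of $R/I$ of dimension $O(\ell^{\delta-1})$. Choosing a basis among them, we see that every polynomial of height at most $\ell$ is congruent modulo $I$ to a short one. So we may assume that $\fp$ has dimension $\delta$ and is not flat.

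\paragraph{Coordinates.}
Let $\cO=R/\fp$, and let $R_0\subseteq\cO$ be as in Lemma~\ref{lem:noether}. Let $\K$ and $\K_0$ be the fraction fields of $\cO$ and $R_0$. Fix $w\in\mathbb R^\delta$ with coordinates linearly independent over $\mathbb Q$. For nonzero $g\in R_0$, let $\mu(g)$ be the least value of $a\cdot w$ over the monomials $z^a$ of $g$. This defines a valuation on $\K_0$, with value group $\Gamma_0\cong\Z^\delta$ and residue field $\F_2$.

The valuation $\mu$ has finitely many extensions $\nu$ to $\K$. Each has a value group $\Gamma_\nu\subset\mathbb R$ that contains $\Gamma_0$ with finite index, and a residue field of finite degree $d_\nu$ over $\F_2$. We use the generalized stability theorem \citep{Kuhlmann10}. It states that if a valued field is defectless, then so is every finitely generated extension for which Abhyankar's inequality is an equality. The field $\F_2$ with the trivial valuation is defectless, and the transcendence degree of $\K_0$ equals the rank of $\Gamma_0$. So $\K_0$ is defectless, which gives
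\begin{equation}\label{eq:defect}
\sum_\nu[\Gamma_\nu:\Gamma_0]\,d_\nu=[\K:\K_0].
\end{equation}

For $n\in\Gamma_\nu$ let
\[
\gr(\nu,n)=\{u\in\K:\nu(u)\ge n\}\big/\{u\in\K:\nu(u)>n\}.
\]
This is a vector space of dimension $d_\nu$ over $\F_2$. By the weak approximation theorem, an element of $\K$ can be chosen to approximate any prescribed values at the different $\nu$. Every nonzero $g\in R_0$ can be multiplied by a monomial so that $\mu(g-1)>0$, and multiplication by such a $g$ acts as the identity on every $\gr(\nu,n)$. Hence we can clear denominators, and bring any element of $\K$ into $\cO$ without changing its valuations or its leading terms.

For each $\nu$ fix representatives $n$ of the cosets of $\Gamma_0$ in $\Gamma_\nu$. For each of them choose $d_\nu$ elements $\beta\in\cO$ whose classes form a basis of $\gr(\nu,n)$, and which satisfy $\nu'(\beta)>n$ for all $\nu'\ne\nu$. By \eqref{eq:defect} we have chosen $[\K:\K_0]$ elements in all.

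We call the elements $z^a\beta$ \emph{basis vectors}. Such a vector has \emph{position} $a$, \emph{value} $n+a\cdot w$, and \emph{label} $(\nu,n+a\cdot w)$. Every pair $(\nu,n')$ with $n'\in\Gamma_\nu$ is the label of exactly $d_\nu$ basis vectors. They have the same position, which we also call the position of the label, and their classes form a basis of $\gr(\nu,n')$. Let $\Lambda\subseteq\cO$ be the span of the basis vectors over $\F_2$.

\begin{lemma}\label{lem:ortho}
The basis vectors are linearly independent. Suppose that $u\in\Lambda$ satisfies $\nu(u)\ge n$, and $\nu'(u)>n$ for all $\nu'\ne\nu$. Then every basis vector of value at most $n$ that appears in $u$ has label $(\nu,n)$. The sum of these vectors has the same class as $u$ in $\gr(\nu,n)$.
\end{lemma}

\begin{proof}
Take a nonempty finite set of basis vectors, and let $(\nu_1,n_1)$ be a label of least value in it. The vectors with this label have independent classes in $\gr(\nu_1,n_1)$. All the others have $\nu_1$-valuation greater than $n_1$. So the sum of the set has $\nu_1$-valuation exactly $n_1$, and in particular is nonzero.

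Applied to the vectors that appear in $u$, this shows that $n_1\ge n$, with equality only if $\nu_1=\nu$. The last claim holds because vectors of value greater than $n$ have $\nu$-valuation greater than $n$.
\end{proof}

Thus $\Lambda$ is a free $R_0$-module of the same rank as $\cO$. So there is a nonzero $\Delta\in R_0$ with $\Delta\cO\subseteq\Lambda$, and we normalize it so that $\mu(\Delta-1)>0$. The second part of Lemma~\ref{lem:noether} gives the following, for any $L\ge1$.
\begin{equation}\label{eq:positions}
\text{If $u$ has height at most $L$, then $\Delta u$ involves only positions of norm $O(L)$.}
\end{equation}

The ring $\cO/\Delta\cO$ has dimension less than $\delta$. By the case already treated and Lemma~\ref{lem:member}, the given polynomial $s$ equals, in $\cO$, a short polynomial plus $\Delta u$ for some $u$ of height $O(\ell)$. It remains to represent $\Delta u$. By \eqref{eq:positions}, all of its positions lie in a cube $D\subset\Z^\delta$ of side $\Theta(\ell)$ centered at the origin.

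\paragraph{Adjustable terms.}
Fix $\nu$. Since $\fp$ is not flat, the monomials generate a group of rank greater than $\delta$ in $\cO^\times$, whereas $\Gamma_\nu$ has rank $\delta$. So there is a monomial $y_\nu$ of infinite order in $\cO^\times$ with $\nu(y_\nu)=0$. The residue field is finite, and so after replacing $y_\nu$ by a power we have
\[
\kappa_\nu=\nu(y_\nu-1)\in(0,\infty).
\]
Choose also $\chi_\nu\in\cO$ with $\nu(\chi_\nu-1)>0$, and with $\nu'(\chi_\nu)>0$ for all $\nu'\ne\nu$.

Let $J=\lfloor\frac12\log_2\ell\rfloor$ and $Q=2^{J+J_0}$, where $J_0$ is a large constant. Then $Q=O(\sqrt\ell)$. For a basis vector $\xi$ with label $(\nu,n)$ and an integer $0\le b<2^J$, define
\[
\tau(\xi,b)=\Delta\,\chi_\nu^Q\,\xi\,(y_\nu^b-1)\in\Lambda .
\]
Note that $\tau(\xi,0)=0$. Since $Q$ is a power of two, a polynomial representing $\chi_\nu$ keeps its weight when raised to the power $Q$. So $\tau(\xi,b)$ is represented by a polynomial of bounded weight. By \eqref{eq:positions}, it involves only positions within distance $O(Q)$ of the position of $\xi$.

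Suppose that $j<J$ and that the $j$th binary digit of $b$ is zero. Switching this digit on changes $\tau(\xi,b)$ by
\[
\eta=\Delta\,\chi_\nu^Q\,\xi\,y_\nu^b\,(y_\nu-1)^{2^j}.
\]
Let $n'=n+2^j\kappa_\nu$. Then $\nu(\eta)=n'$, and the class of $\eta$ in $\gr(\nu,n')$ is that of $\xi(y_\nu-1)^{2^j}$, whatever $b$ is. As $\xi$ runs over the vectors with label $(\nu,n)$, these classes form a basis of $\gr(\nu,n')$. For $\nu'\ne\nu$ we have
\[
\nu'(\eta)\ \ge\ n+Q\,\nu'(\chi_\nu)-2^J\big(|\nu'(y_\nu)|+|\nu'(y_\nu-1)|\big)\ >\ n'
\]
once $J_0$ is large enough. Lemma~\ref{lem:ortho} now yields the property we need:

\begin{itemize}
\item[$(*)$] By switching on the $j$th digit for a suitable subset of the vectors $\xi$ with label $(\nu,n)$, we can change the coordinates with label $(\nu,n+2^j\kappa_\nu)$ in any way we like. This changes no other coordinate of equal or smaller value.
\end{itemize}

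\paragraph{A sparse cover.}
We follow \citet{Ruzsa72}. Let $3^i$ be the largest power of three that is at most $J$. Since $2$ is a primitive root modulo $3^i$, the numbers $2^j$ with $0\le j<J$ represent every residue prime to $3$. Choose a homomorphism $\phi\colon\Gamma_\nu\to\Z$ with $\phi(\kappa_\nu)\ge1$, and let
\[
T_\nu=\big\{n\in\Gamma_\nu:\ \lfloor\phi(n)/\phi(\kappa_\nu)\rfloor\equiv0\text{ or }1\pmod{3^i}\big\}.
\]
Of any two consecutive integers, one is prime to $3$. Hence every $n'\in\Gamma_\nu$ can be written as $n+2^j\kappa_\nu$ with $n\in T_\nu$ and $0\le j<J$. The positions of $(\nu,n)$ and $(\nu,n')$ then differ by $O(Q)$.

The set $T_\nu$ is sparse. For a fixed $\beta$, the image under $\phi$ of the value of $z^a\beta$ is a nonconstant affine function of $a$. So among the basis vectors with position in a cube of side $\Theta(\ell)$, only $O(\ell^\delta/3^i)=O(\ell^\delta/\log\ell)$ have a label $(\nu,n)$ with $n\in T_\nu$.

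\paragraph{Elimination.}
Give each basis vector $\xi$ a counter $b(\xi)$, initially zero, and consider the residual
\[
\Delta u-\sum_\xi\tau(\xi,b(\xi))\in\Lambda .
\]
Go through the labels whose position is in $D$, in nondecreasing order of value. At the label $(\nu,n')$, write $n'=n+2^j\kappa_\nu$ with $n\in T_\nu$ and $j<J$. The $j$th digits of the counters with label $(\nu,n)$ are still zero, since they can be used for no other label. By $(*)$ we can switch some of them on so that the coordinates of the residual with label $(\nu,n')$ vanish. The labels handled earlier are not disturbed.

At the end the residual has no coordinate with position in $D$. All its coordinates have positions within distance $O(Q)$ of $D$. So it is a sum of $O(\ell^{\delta-1}Q)=O(\ell^{\delta-1/2})$ basis vectors, each of bounded weight. The nonzero counters belong to vectors with value in $T_\nu$ and position within distance $O(Q)$ of $D$, and there are $O(\ell^\delta/\log\ell)$ of these. All the polynomials involved have height $O(\ell)$. Hence $\Delta u$ is represented by a short polynomial.

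Finally, we bound the cost of the computation. Apart from the elimination, each step can be taken to be a linear map between spaces of dimension polynomial in $\ell$. The elimination has $O(\ell^\delta)$ steps. Each of them reads a bounded number of coordinates and counters, and adds a bounded number of vectors from a fixed table of polynomial size. So the whole computation is carried out by a Boolean circuit of polynomial size. This completes the proof of Proposition~\ref{prop:sparse}.

\end{document}
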